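\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\swapnumbers
\newtheorem{teo}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{corol}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\pl}{\mathfrak{l}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\hT}{\mathsf{T}}
\newcommand{\hU}{\mathsf{U}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Ta}{\mathrm{Ta}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\len}{length}
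\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\disc}{disc}

\title[Bloch-Kato inequalities for Hilbert modular forms]
{A short proof of the Bloch-Kato inequalities for Hilbert modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a simpler proof of Tamiozzo's bounds for the Selmer groups of Hilbert modular forms of parallel weight two in analytic rank zero and one, and of his criterion for these bounds to be sharp. The Euler system argument comes down to one identity between submodules of a Selmer group. The proof uses no Cassels-Tate pairing, no freeness property and no multiplicity one theorem modulo $p$. Ihara's lemma is needed only for the criterion.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{} Let $f$ be a Hilbert newform over a totally real field $F$, of parallel weight two, level $\n$ and trivial central character, and let $K/F$ be a CM extension. The conjecture of Bloch and Kato \cite{bk} describes the size of the Selmer groups of $f$ over $K$ in terms of the leading term of $L(f_K,s)$ at $s=1$. When the order of vanishing is at most one, Tamiozzo \cite{tam} proved upper bounds of the expected shape and gave a condition under which they are attained. The purpose of this paper is to give a simpler proof of his theorem.

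\subsection{} Fix a place $\p\mid p$ of the Hecke field of $f$. Let $\cO$ be the ring of integers of the completion at $\p$, with uniformiser $\varpi$ and valuation $\ord$. Let $V$ be the self-dual $\p$-adic Galois representation of $f$ and $T\subset V$ a stable lattice. Put $A=V/T$ and $T_n=T/\varpi^n$, and write $\bar\rho$ for the representation on $T_1$.

Suppose that $\n$ is a product of distinct primes inert in $K$. We are in the \emph{definite case} if their number is congruent to $[F:\mathbf{Q}]$ modulo $2$, and in the \emph{indefinite case} otherwise. In the first case $L(f_K,1)$ has an algebraic part $L^{alg}(f_K,1)$; in the second, CM points give a class $c\in\Sel(K,T)$. Both are recalled in \ref{special}. We write $\ord(c)$ for the largest $t$ such that $c\in\varpi^t\Sel(K,T)$.

\subsection{} The criterion for equality concerns \emph{admissible forms modulo $\p$}. These are non-zero eigenforms $h$ modulo $\p$, congruent to $f$, on totally definite quaternion algebras ramified at $\n$ and at a finite set $S$ of admissible primes (Definitions \ref{defadm} and \ref{defeig}). Such a form has a period $a(h)\in\cO/\varpi$ and a Selmer group $\Sel_S(T_1)$, denoted by $Sel_{(\D_h/\n)}(K,T_1(f))$ in \cite{tam}.

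\begin{teo}[{\cite[Theorem 1.5]{tam}}]\label{main}
Suppose that:
\begin{enumerate}
\item $\n$, $\disc(K/F)$ and $p$ are pairwise coprime, $p>3$ is unramified in $F$, and $\n$ is a product of distinct primes inert in $K$;
\item the image of $\bar\rho$ contains $SL_2(\FF_p)$;
\item no prime $\q\mid\n$ has $N(\q)\equiv-1\pmod p$, and $\bar\rho$ is ramified at those with $N(\q)\equiv1\pmod p$.
\end{enumerate}
In the definite case, if $L(f_K,1)\neq0$ then $\Sel(K,A)$ is finite and
\[\len_\cO\Sel(K,A)\leq\ord L^{alg}(f_K,1).\]
In the indefinite case, if $L'(f_K,1)\neq0$ then $\Sel(K,A)$ has corank one and
\[\len_\cO\big(\Sel(K,A)/\mathrm{div}\big)\leq2\ord(c).\]
Both inequalities are equalities under the following condition:
\begin{itemize}
\item[$(*)$] $a(h)\neq0$ for every admissible form $h$ modulo $\p$ whose level $S$ satisfies $\Sel_S(T_1)=0$.
\end{itemize}
\end{teo}

\begin{rem}\label{convention}
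The argument of \cite{tam}, and the formulation of $(*)$, presuppose that admissible primes exist. We check in Lemma \ref{exist} that they do, except possibly when $\n=\disc(K/F)=(1)$. If there are none, we extend the word \emph{admissible} to primes of norm $-1$ modulo $p$, and our proofs are written so as to allow this. The inequalities are thus proved without exception. In that degenerate situation, which the argument of \cite{tam} does not reach, we obtain the equalities only with $(*)$ read in the extended sense.
\end{rem}

\subsection{} The method goes back to Bertolini and Darmon \cite{bd}, who bound a Selmer group by raising the level at two primes at a time and applying two reciprocity laws. It was carried over to totally real fields by Longo \cite{lon} and Wang \cite{wang}. Howard \cite{how} axiomatised it and found a criterion for equality. His argument rests on a structure theorem for Selmer groups, which comes from a generalised Cassels-Tate pairing \cite[Proposition 2.2.7]{how}, and on a freeness property of the Euler system, which is verified by comparing two moduli \cite[Lemma 3.3.6]{how}. Refinements of this theory can be found in \cite{kim} and \cite{dlv}, a version using ultraproducts in \cite{swe}, and a related induction in \cite{blv}.

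The proof in \cite[\S7]{tam} uses both of Howard's ingredients. It then selects a least divisible class in the Euler system and compares it with a second class, obtained by exchanging the two primes. This comparison, like the construction of the classes, depends on Manning's multiplicity one theorem \cite{man}. A further argument removes two error terms to give the equalities.

\subsection{} We replace these steps by the following observation. Work over $R=\cO/\varpi^n$. Let $t$ be the valuation of the period of a form of level $S$, and let $\varpi^d$ be the exponent of its Selmer group $\Sel_S$. Raise the level at a prime $\pl$ which detects an element of maximal order, and let $\kappa\in\Sel_{S\pl}$ be the resulting class. Global duality and the first reciprocity law give at once
\[\varpi^t\,\Sel_{S\pl}=\varpi^dR\kappa.\]
Localising this identity at a second prime shows that the length of the Selmer group falls by exactly twice as much as the valuation of the period. The inequalities and the equalities then follow from one induction, which takes half a page (Theorem \ref{euler}).

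This induction never compares two constructions of the same form or class. We therefore need only existence statements for the reciprocity laws, and we prove these directly from the classical description of the reduction of Shimura curves.

\subsection{} Several ideas below are borrowed. Lemma \ref{duality} is \cite[Proposition 2.2.9, Corollary 2.2.10]{how}, and induction on the residual Selmer rank is used in \cite{how} and \cite{wzh}. Lemma \ref{cheb} is a variant of \cite[Theorem 3.2]{bd}. The reciprocity laws are those of \cite{bd} and \cite{lon}. Level raising without multiplicity one, in a weak form, is due to Nekov\'a\v{r} \cite{nek12}; our version relies on an argument of Boston, Lenstra and Ribet \cite{blr}. Xie \cite{xie} observed that upper bounds do not require Ihara's lemma if one allows the level raised form to be divisible by $\varpi$. The gluing argument in \ref{ihara} goes back to Ihara \cite{iha}.

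\subsection{Structure of the paper} Section 2 introduces the automorphic objects. Section 3 proves two lemmas on Selmer groups, and section 4 proves the reciprocity laws. The definite case is treated in section 5 and the indefinite case in section 6. A reader who accepts Theorem \ref{rec} can pass from its statement to section 5.

\subsection{Notation and conventions} Assumptions (1)--(3) are in force throughout. We write $\Gamma_L$ for the absolute Galois group of a field $L$ and $\Ta(J)$ for the $p$-adic Tate module of an abelian variety $J$. Frobenius elements are arithmetic, and a hat denotes $\otimes\hat\Z$. We fix $n\geq1$, put $R=\cO/\varpi^n$, and give $0\in R$ the valuation $n$. For a set of primes $S$ we abbreviate $S\cup\{\pl\}$ to $S\pl$.

\section{Quaternionic automorphic forms and special values}

\subsection{The Galois representation}\label{galois} Let $a_v$ be the Hecke eigenvalue of $f$ at a finite place $v$. The determinant of $T$ is the cyclotomic character, so there is a perfect alternating pairing $T\times T\to\cO(1)$. We use the following local properties.
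\begin{itemize}
\item If $v\nmid\n p$ then $T$ is unramified at $v$, and Frobenius has trace $a_v$.
\item If $v\mid\n$ then inertia acts non-trivially on $V$, and there is an exact sequence of $\Gamma_{F_v}$-modules $0\to T^+\to T\to T^-\to0$. Here $T^-$ is free of rank one and unramified, with Frobenius acting as $a_v=\pm1$, and $T^+\simeq T^-(1)$ \cite[\S12.4]{nek06}.
\item If $v\mid p$ then $T$ is the Tate module of a $p$-divisible group $\mathcal G$ over $\cO_{F_v}$ with an action of $\cO$ \cite[Theorem 1.6]{tay}.
\end{itemize}
The group $SL_2(\FF_p)$ is perfect, so it lies in $\bar\rho(\Gamma_{F^{ab}})$. Hence $T_1$ is absolutely irreducible over $K$, and some element of $\Gamma_{F^{ab}}$ acts on $T_1$ as $-1$. Raising it to a large power of $p$, we obtain $\nu\in\Gamma_{F^{ab}}$ acting on $T_n$ as $-1$.

\begin{defin}\label{defadm}
An \emph{$n$-admissible prime} is a prime $\pl\nmid\n p$ of $F$, inert in $K$ and equipped with a sign $\epsilon_\pl$, such that
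\[N(\pl)\not\equiv\pm1\pmod p,\qquad a_\pl\equiv\epsilon_\pl(N(\pl)+1)\pmod{\varpi^n}.\]
If no $1$-admissible prime exists, we weaken the first condition to $N(\pl)\not\equiv1\pmod p$, as announced in Remark \ref{convention}. With this convention $1$-admissible primes always exist, by Chebotarev's theorem applied to a complex conjugation.
\end{defin}

\subsection{Shimura sets and curves} Let $S$ be a finite set of $n$-admissible primes and $\D_S=\n\prod_{\pl\in S}\pl$. Call $S$ \emph{definite} if the number of primes dividing $\D_S$ has the parity of $[F:\mathbf Q]$, and \emph{indefinite} otherwise. Let $B$ be the quaternion algebra of discriminant $\D_S$ which is ramified at all infinite places in the first case, and at all but a fixed one in the second. Let $\cO_B$ be a maximal order. For $S$ definite put
\[Z_S=B^\times\backslash\hat B^\times/\hat F^\times\hat\cO_B^\times.\]
For $S$ indefinite let $X_S/F$ be the Shimura curve with complex points
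\[B^\times\backslash(\mathbf C\smallsetminus\mathbf R)\times\hat B^\times/\hat F^\times\hat\cO_B^\times,\]
and let $J_S=\mathrm{Pic}^0(X_S)$. In both cases there is a Hecke correspondence $\hT_v$ for every finite place $v$. For $v\mid\D_S$ it is the involution given by a uniformiser of $B_v$, and we also denote it by $\hU_v$.

Choose an embedding $K\subset B$ with $\cO_K\subset\cO_B$. Let $Q_S$ be the sum of the points $[\sigma]\in Z_S$, respectively $[z,\sigma]\in X_S$, where $\sigma$ runs over $K^\times\backslash\hat K^\times/\hat F^\times\hat\cO_K^\times$ and $z$ is a fixed point of $K^\times$. In the second case $Q_S$ is a divisor defined over $K$. Other choices change $Q_S$ by a product of involutions $\hU_v$, which affects the quantities below only by a sign.

Fix a prime $v_0\nmid\n p$ whose Frobenius agrees with $\nu$ on $T_1$ and on the narrow Hilbert class field of $F$. Put
\[\eta=\hT_{v_0}-N(v_0)-1,\qquad \eta_f=a_{v_0}-N(v_0)-1\equiv-4\pmod\varpi.\]
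Since $v_0$ is trivial in the narrow class group, $\eta$ sends every divisor on $X_S$ to one of degree zero on each geometric component. Since $N(v_0)\equiv1\pmod p$, the prime $v_0$ is not admissible.

\begin{defin}\label{defeig}
Put $\alpha_v=a_v$ for $v\notin S$ and $\alpha_v=\epsilon_v$ for $v\in S$. An \emph{eigenform of level $S$} is:
\begin{enumerate}
\item for $S$ definite, a homomorphism $g:\Z[Z_S]\to R$ with $g\circ\hT_v=\alpha_vg$ for all $v$. Its \emph{period} is $a(g)=g(Q_S)$.
\item for $S$ indefinite, a $\Gamma_F$-equivariant homomorphism $\pi:\Ta(J_S)\to T_n$ with $\pi\circ\hT_v=\alpha_v\pi$ for all $v$. Its \emph{class} is $\kappa(\pi)=\eta_f^{-1}\pi_*\delta(\eta Q_S)\in H^1(K,T_n)$, where $\delta$ is the Kummer map.
\end{enumerate}
An eigenform is \emph{primitive} if it is non-zero modulo $\varpi$. An \emph{admissible form modulo $\p$} is a primitive eigenform of definite level for $n=1$.
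\end{defin}

\subsection{Special value formulas}\label{special} For $S=\emptyset$ these definitions make sense with $\cO$ and $T$ in place of $R$ and $T_n$, and the Jacquet-Langlands correspondence provides a primitive eigenform, unique up to a unit. We use the formulas of S.~Zhang \cite[Theorems 6.1 and 7.1]{szh}; see also \cite{yzz}.

In the definite case call this eigenform $g_f$. Then $L(f_K,1)$ is a non-zero multiple of $a(g_f)^2$, and its algebraic part, taken with respect to the Gross period, satisfies
\[\ord L^{alg}(f_K,1)=2\ord a(g_f).\]

In the indefinite case call it $\pi_f$. It realises $T$ as a quotient of $\Ta(J_\emptyset)\otimes\cO$, and $c=\kappa(\pi_f)\in\Sel(K,T)$. As $\eta$ kills the Hodge class, this is the class considered in \cite{tam}. The derivative $L'(f_K,1)$ is a non-zero multiple of the height of the $f$-component of $\eta Q_\emptyset$, so $L'(f_K,1)\neq0$ implies $c\neq0$.

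\section{Selmer groups}

\subsection{Bloch-Kato conditions} For a place $v$ of $K$, let $H^1_f(K_v,T)$ and $H^1_f(K_v,A)$ be the preimage and the image of the Bloch-Kato subspace $H^1_f(K_v,V)$. They define $\Sel(K,T)$ and $\Sel(K,A)$. Let $H^1_f(K_v,T_n)$ be the image of $H^1_f(K_v,T)$. It is also the preimage of $H^1_f(K_v,A)$ under $T_n\simeq A[\varpi^n]$, it is its own orthogonal complement for the local Tate pairing, and it is the unramified subgroup if $v\nmid\n p$; see \cite[\S3]{bk} and \cite[Chapter I]{rub}.

\subsection{Local conditions at admissible primes}\label{local} Let $\pl$ be $n$-admissible. The Frobenius of $F_\pl$ has eigenvalues $\epsilon_\pl N(\pl)$ and $\epsilon_\pl$ on $T_n$, and they are distinct modulo $\varpi$. Let $T_n=T_n^+\oplus T_n^-$ be the corresponding decomposition. Over $K_\pl$ the summands are isotropic and dual to each other, and we identify them with $R(1)$ and $R$. Kummer theory and class field theory give
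\[H^1(K_\pl,T_n)=(K_\pl^\times\otimes R)\oplus\Hom(K_\pl^\times,R),\qquad\langle(y,\chi),(y',\chi')\rangle=\chi(y')+\chi'(y).\]
Let $\mathcal H_\pl$ consist of the classes $x=(y,r\cdot\ord_\pl)$ with $r\in R$; this is the whole group unless $N(\pl)\equiv-1\pmod p$. For such $x$ put
\[u_\pl(x)=r,\qquad s_\pl(x)=\ord_\pl(y).\]
The map $(u_\pl,s_\pl):\mathcal H_\pl\to R^2$ is onto, with kernel $\mathcal H_\pl^\perp$, and
\[\langle x,x'\rangle=u_\pl(x)s_\pl(x')+u_\pl(x')s_\pl(x).\]
The kernel of $s_\pl$ is the unramified subgroup. The kernel of $u_\pl$ is $H^1(K_\pl,T_n^+)$, called the \emph{transverse} subgroup; it is also its own orthogonal complement. We apply $u_\pl$ and $s_\pl$ to global classes by localisation.

\subsection{} Let $\Sel_S=\Sel_S(T_n)\subset H^1(K,T_n)$ be the finite group of classes which are transverse at the primes of $S$ and lie in $H^1_f$ elsewhere. Since $H^0(K,A)=0$, we have $H^1(K,T_m)=H^1(K,A)[\varpi^m]$ for all $m$. Each local condition on $T_1$ is the preimage of the one on $T_n$; for the transverse condition this holds because $\Hom(K_\pl^\times,-)$ is left exact. Hence
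\begin{equation}\label{control}
\Sel_\emptyset=\Sel(K,A)[\varpi^n],\qquad\Sel_S(T_1)=\Sel_S[\varpi].
\end{equation}

\begin{lem}\label{duality}
Let $\pl\notin S$ be $n$-admissible, and let $d$ be the length of $u_\pl(\Sel_S)$.
\begin{enumerate}
\item We have $s_\pl(\Sel_{S\pl})=\varpi^dR$ and $\len\Sel_S-\len\Sel_{S\pl}=2d-n$.
\item If $u_\pl$ does not vanish on $\Sel_S[\varpi]$, then $\Sel_{S\pl}[\varpi]\subsetneq\Sel_S[\varpi]$.
\end{enumerate}
\end{lem}

\begin{proof}
Enlarge the condition at $\pl$ to $\mathcal H_\pl$, and let $W\subset R^2$ be the image of the resulting Selmer group under $(u_\pl,s_\pl)$. Poitou-Tate duality \cite[Theorem 2.3.4]{mr} says that $W=W^\perp$. For $(x,y),(x',y')\in W$ we therefore have $xy=x'y'=0$, as $p$ is odd, and $xy'+x'y=0$. One of $x,x'$ divides the other, so one of $xy',x'y$ vanishes, and hence both do. Thus $(x,0)\in W^\perp=W$. It follows that
\[W=u_\pl(\Sel_S)\times s_\pl(\Sel_{S\pl}),\]
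and $W=W^\perp$ forces $s_\pl(\Sel_{S\pl})=\varpi^dR$. The maps $u_\pl$ on $\Sel_S$ and $s_\pl$ on $\Sel_{S\pl}$ have the same kernel, and their images have lengths $d$ and $n-d$. This proves (1).

For (2), apply (1) to $T_1$. We have $d=1$, so $s_\pl$ vanishes on $\Sel_{S\pl}(T_1)$. This group is therefore the kernel of $u_\pl$ on $\Sel_S(T_1)$, and we conclude by \eqref{control}.
\end{proof}

\begin{lem}\label{cheb}
For every non-zero $x\in H^1(K,T_n)$ there are infinitely many $n$-admissible primes $\pl$ such that $x$ is unramified at $\pl$ and $u_\pl$ is injective on $Rx$.
\end{lem}

\begin{proof}
Let $y$ be a cocycle with values in $T_1$ whose class generates $(Rx)[\varpi]$. It suffices to arrange that $u_\pl(y)\neq0$. Let $L=K(T_n)$. The element $\nu$ is central in $\mathrm{Gal}(L/K)$ and acts as $-1$, so $H^1(L/K,T_1)=0$. Hence $y$ restricts to a non-zero $\Gamma_K$-equivariant homomorphism $\Gamma_L\to T_1$, whose image spans $T_1$ by irreducibility.

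Take a Frobenius element at a $1$-admissible prime, and raise it to a power of $p$ to obtain $\tau\in\Gamma_F\smallsetminus\Gamma_K$ acting on $T_n$ with order prime to $p$. This does not change the action on $T_1$, and the eigenvalue $\epsilon=\pm1$ on $T_1$ now lifts to the eigenvalue $\epsilon$ on $T_n$. Write $y^-$ for the component of $y$ in the $\epsilon$-eigenline.

Let $\gamma=\sigma\tau'$ with $\sigma\in\Gamma_L$ and $\tau'\in\{\tau,\nu\tau\}$. A prime $\pl$ with Frobenius $\gamma$ in a large enough finite extension is $n$-admissible, with sign $\epsilon$ or $-\epsilon$ respectively, and $u_\pl(y)$ is identified with
\[y^-(\gamma^2)=y^-(\sigma)\pm y^-(\tau\sigma\tau^{-1})+y^-(\tau'^2).\]
Here the sign is $+$ for $\tau'=\tau$ and $-$ for $\tau'=\nu\tau$. Suppose that this expression vanishes for every $\gamma$. Taking $\sigma=1$ removes the last term, and adding the two remaining equations gives $y^-(\sigma)=0$ for all $\sigma\in\Gamma_L$, a contradiction. So $y^-(\gamma^2)\neq0$ for some $\gamma$, and Chebotarev's theorem concludes the proof.
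\end{proof}

\section{Explicit reciprocity laws}

\begin{teo}\label{rec}
The class of an eigenform of indefinite level $S$ belongs to $\Sel_S$. Moreover, let $\pl\notin S$ be $n$-admissible.
\begin{enumerate}
\item (First law) If $S$ is definite and $g$ is an eigenform of level $S$, there is an eigenform $\pi$ of level $S\pl$ with $s_\pl(\kappa(\pi))=\pm a(g)$. It is primitive if $g$ is.
\item (Second law) If $S$ is indefinite and $\pi$ is an eigenform of level $S$, there is an eigenform $h$ of level $S\pl$ with $u_\pl(\kappa(\pi))=\pm a(h)$. It is primitive if $\pi$ is.
\end{enumerate}
\end{teo}

\subsection{Reduction of Shimura curves} The proof uses the following classical facts.

\smallskip\noindent
(a) \emph{Eichler-Shimura relation} \cite{car}. For $S$ indefinite and $v\nmid\D_S$ the curve $X_S$ has good reduction at $v$. If also $v\nmid p$, then $\Fr_v^2-\hT_v\Fr_v+N(v)=0$ on $\Ta(J_S)$.

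\smallskip\noindent
(b) \emph{Toric reduction} (\v{C}erednik-Drinfeld; see \cite{var}, \cite[\S1]{nek12}). For $S$ indefinite and $v\mid\D_S$ there is a Hecke and $\Gamma_{F_v}$-equivariant uniformisation $J_S(\bar K_v)=(Y\otimes\bar K_v^\times)/\Lambda$. On the lattices $Y$ and $\Lambda$ the group $\Gamma_{K_v}$ acts trivially, and the Frobenius of $F_v$ acts as $\hU_v$. In particular there is an exact sequence
\begin{equation}\label{toric}
0\to Y\otimes\Z_p(1)\to\Ta(J_S)\to\Lambda\otimes\Z_p\to0.
\end{equation}
As $H^1(K_v,\Lambda)=0$, a point $x\in J_S(K_v)$ lifts to $\tilde x\in Y\otimes K_v^\times$, and $\delta(x)$ is the image of the Kummer class of $\tilde x$.

\smallskip\noindent
(c) \emph{The component group} (Grothendieck, Raynaud, Edixhoven; see \cite[Appendix]{bd97}, \cite[\S\S1--2]{nek12}). Let $S$ be definite and $\pl\notin S$ admissible. The dual graph of the reduction of $X_{S\pl}$ over $K_\pl$ has vertex set $\mathcal V=Z_S\times\Z/2$. The operators $\hT_v$ with $v\neq\pl$ act on the first factor, and $\hU_\pl(z,j)=(z,j+1)$. Put
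\[\Delta(z,j)=(N(\pl)+1)(z,j)-(\hT_\pl z,j+1).\]
With $Y$ as in (b) for $J_{S\pl}$ at $\pl$, the projection to the $p$-part of the component group is a Hecke equivariant surjection
\[r:Y\otimes\Z_p\to\Z_p[\mathcal V]^0/\Delta\Z_p[\mathcal V],\]
where the superscript means degree zero on each connected component. If $x\in J_{S\pl}(K_\pl)$ is the class of a divisor supported on $K_\pl$-points with non-singular reduction, then $r(\ord_\pl\tilde x)$ is the image of this divisor in $\Z_p[\mathcal V]$. The points of $Q_{S\pl}$ are of this kind, and $Q_{S\pl}$ has image $(Q_S,j)$ for some $j$ and a suitable choice of $Q_S$.

(The usual description of the component group involves weights, which are orders of finite subgroups of $B^\times/F^\times$. They are prime to $p$, since an element of order $p$ would give $\zeta_p+\zeta_p^{-1}\in F$, contrary to assumption (1).)

\smallskip\noindent
(d) \emph{Supersingular points} \cite{car}, \cite{jar}, \cite[\S3]{cv}. Let $S$ be indefinite and $\pl\notin S$ admissible, and let $k$ be the residue field of $K_\pl$. The supersingular points of $X_S$ modulo $\pl$ are $k$-rational. They are in bijection with $Z_{S\pl}$, compatibly with $\hT_v$ for $v\neq\pl$, and the $N(\pl)$-power Frobenius $\Fr$ acts on them as $\hU_\pl$. The divisor $Q_S$ reduces to a choice of $Q_{S\pl}$. The curve $X_S(\pl)$ with Iwahori level at $\pl$ reduces to two copies of $X_{S,\bar k}$, each supersingular point $z$ of the first being glued to $\Fr(z)$ on the second. On these copies the degeneracy maps are $\pr_1=(1,\Fr)$ and $\pr_2=(\Fr,1)$.

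\subsection{The local conditions} Let $\pi$ be an eigenform of indefinite level $S$ and $x\in J_S(K)$. We show that $\pi_*\delta(x)\in\Sel_S$, which gives the first assertion of Theorem \ref{rec}. At $v\nmid p\D_S$ the class is unramified by (a).

Let $v\mid p$, and let $\mathcal J$ be the abelian scheme over $\cO_{K_v}$ extending $J_S$. Since $p$ is odd and unramified in $K$, the map $J_S[p^n]\to T_n$ induced by $\pi$ extends to $\mathcal J[p^n]\to\mathcal G[\varpi^n]$ \cite[Corollaire 3.3.6]{ray}. So our class lies in $H^1_{fl}(\cO_{K_v},\mathcal G[\varpi^n])$, which equals $H^1_f(K_v,T_n)$ by \cite[A.2.6]{nek12}.

Let $v\mid\D_S$. The module $\pi(Y\otimes\Z_p(1))$ is unramified, with Frobenius acting as $\alpha_vN(v)$. If $N(v)\not\equiv1\pmod p$, it maps to zero in $T_n^-$, where Frobenius acts as $\alpha_v$. Otherwise $v\mid\n$ and $\bar\rho$ is ramified at $v$, so the inertia invariants of $T_n$ are $T_n^+$. In both cases $\pi(Y\otimes\Z_p(1))\subset T_n^+$, and by (b) our class comes from $H^1(K_v,T_n^+)=K_v^\times\otimes R$. For $v\in S$ this is the required condition. For $v\mid\n$ it shows that the class lifts to $H^1(K_v,T)$. This group equals $H^1_f(K_v,T)$: indeed $H^0(K_v,V)=0$ by \ref{galois}, so $H^1(K_v,V)=0$ by duality and the Euler characteristic formula. \qed

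\medskip
The next lemma takes the place of multiplicity one.

\begin{lem}[cf.\ \cite{blr}]\label{cayley}
Let $\rho:R[\Gamma_F]\to\End_R(T_n)$ be the natural map, and let $M$ be an $R[\Gamma_F]$-module killed by $\gamma^2-\tr\rho(\gamma)\gamma+\det\rho(\gamma)$ for all $\gamma\in\Gamma_F$. Then $\rho$ is surjective and its kernel $I$ kills $M$.
\end{lem}

\begin{proof}
Surjectivity follows from the absolute irreducibility of $T_1$ and Nakayama's lemma. Write $x\equiv y$ if $x$ and $y$ act in the same way on $M$. Extend $\gamma^*=\det\rho(\gamma)\gamma^{-1}$ linearly to an anti-automorphism of $R[\Gamma_F]$. By hypothesis $x+x^*\equiv\tr\rho(x)$ for all $x$. For $x\in I$ and arbitrary $y,z$ we deduce
\[xy\equiv-y^*x^*\equiv y^*x,\qquad xyz\equiv z^*y^*x\equiv xzy.\]
So the two-sided ideal $\{w:Iw\equiv0\}$ contains all commutators. A $2\times2$ matrix ring has no non-zero commutative quotient, hence this ideal contains $1-x$ for some $x\in I$. It then contains $1-x^2$. But $x^2\equiv x^*x\equiv-x^2$, so $x^2\equiv0$ and $I\equiv0$.
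\end{proof}

\subsection{Proof of the first law} Put $\epsilon=\epsilon_\pl$ and $q=N(\pl)$, and let $\alpha_v$ be the eigenvalues of level $S\pl$. The function $(z,j)\mapsto\epsilon^jg(z)$ on $\mathcal V$ has these eigenvalues, and it kills the image of $\Delta$ because $q+1=\epsilon a_\pl$ in $R$. Composing it with $r$ we get
\[\theta:Y\otimes R\to R,\qquad\theta\circ\hT_v=\alpha_v\theta\quad\text{for all }v.\]
As $\eta(z,0)\in\Z_p[\mathcal V]^0$, the image of $\theta$ contains $\eta_fg(z)$ for all $z$. So $\theta$ is onto if $g$ is primitive.

We now extend $\theta$ to the Tate module. Let $M$ be the quotient of $\Ta(J_{S\pl})\otimes R$ by the images of all the $\hT_v-\alpha_v$. By (a), Chebotarev's theorem and Lemma \ref{cayley}, the Galois action makes $M$ a module over $\End_R(T_n)$. Let $\phi\in\Gamma_{F_\pl}$ be a Frobenius element. By \eqref{toric}, the operator
\[e=(\phi\hU_\pl-1)/(q-1)\]
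is a Hecke equivariant projector of $\Ta(J_{S\pl})\otimes R$ onto $Y\otimes R(1)$. Therefore $\theta$ induces a linear map $eM\to R(1)=T_n^+$. On $M$ the operator $e$ acts as $(\epsilon\phi-1)/(q-1)$, whose image in $\End_R(T_n)$ is the projector onto $T_n^+$. By Morita equivalence, $eM\to T_n^+$ extends to an $\End_R(T_n)$-linear map $M\to T_n$. We obtain an eigenform $\pi$ of level $S\pl$ whose restriction to $Y\otimes\Z_p(1)$ is given by $\theta$. It is primitive if $g$ is.

Finally let $x$ be the class of $\eta Q_{S\pl}$. By (b) and (c),
\[s_\pl(\pi_*\delta(x))=\theta(\ord_\pl\tilde x)=\pm g(\eta Q_S)=\pm\eta_f\,a(g).\]
Dividing by $\eta_f$ gives the first law. \qed

\subsection{Proof of the second law} Identify $Z_{S\pl}$ with the set of supersingular points, and $H^1(k,T_n)$ with the unramified subgroup of $H^1(K_\pl,T_n)$. Using the Kummer map of $J_S$ over $k$, put
\[h(z)=\eta_f^{-1}u_\pl\big(\pi_*\delta(\eta z)\big).\]
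By (d) we have $h\circ\hT_v=\alpha_vh$ for $v\neq\pl$. We also have $h\circ\hU_\pl=\epsilon_\pl h$, since $\hU_\pl$ is the Frobenius, which acts on $H^1(k,T_n^-)$ as $\epsilon_\pl$. The Kummer map commutes with reduction and $Q_S$ reduces to $Q_{S\pl}$, so $u_\pl(\kappa(\pi))=\pm a(h)$.

\subsection{Primitivity in the second law}\label{ihara} This last point is needed only for the equalities in Theorem \ref{main}. We use Ihara's lemma, proved by Manning and Shotton \cite[Theorem 1.1]{ms}. Under assumptions (1) and (2) it says the following. If $X'$ is a Shimura curve for $B$ of sufficiently small level, maximal at $\pl$, and $\mathfrak m$ is the maximal ideal of the Hecke algebra attached to $\bar\rho$, then
\[\pr_1^*+\pr_2^*:H^1(X'_{\bar F},\FF_p)_{\mathfrak m}^{2}\to H^1(X'(\pl)_{\bar F},\FF_p)_{\mathfrak m}\]
is injective.

Suppose that $\pi$ is primitive and $h\equiv0\pmod\varpi$, and work modulo $\pl$. Push out the $J_S[p]$-torsor $p:J_S\to J_S$ along $J_S[p]\xrightarrow{\pi}T_1\to T_1^-$, and pull it back along $\eta:X_S\to J_S$. This gives a $T_1^-$-torsor $P\to X_S$. Its geometric class
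\[\xi\in H^1(X_{S,\bar k},T_1^-)=\Hom(\Ta(J_S),T_1^-)\]
is the projection of $\eta_f\pi$. It is killed by $\mathfrak m$, and it is non-zero because the image of $\pi$ spans $T_1$.

The fibre of $P$ at a supersingular point $z$ has class $\eta_fh(z)=0$ in $H^1(k,T_1^-)$, so $\Fr^2$ fixes its points. Glue two copies of $P_{\bar k}$ by identifying each such point $y$ of the first with $\Fr(y)$ on the second, and let $T_1^-$ act on the second copy through multiplication by $\epsilon_\pl$. Since $\Fr(y+w)=\Fr(y)+\epsilon_\pl w$, the result is a torsor over the reduction of $X_S(\pl)$. The maps $(1,\Fr)$ and $(\Fr,1)$ from it to $P$ are well defined and cover $\pr_1$ and $\pr_2$. They show that its class equals both $\pr_1^*\xi$ and $\epsilon_\pl\pr_2^*\xi$. By specialisation, $\pr_1^*\xi=\epsilon_\pl\pr_2^*\xi$ holds over $\bar F$ as well.

Choose $X'$ as above and Galois over $X_S$. The covering group acts over $F$ and the geometric components of $X'$ are defined over $F^{ab}$. Hence $\Gamma_{F^{ab}}$ fixes every class in $H^1(X_{S,\bar F},\FF_p)$ which dies on $X'$. As $\xi\circ\nu=-\xi$, the pullback of $\xi$ to $X'$ is non-zero. This contradicts Ihara's lemma and completes the proof of Theorem \ref{rec}. \qed

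\section{The Euler system argument}

\begin{teo}\label{euler}
Let $g$ be an eigenform of definite level $S$ with $2\ord a(g)<n$. There is an eigenform $g'$ of definite level $S'\supset S$, primitive if $g$ is, such that $\Sel_{S'}=0$ and
\[\len\Sel_S=2\ord a(g)-2\ord a(g').\]
\end{teo}

\begin{proof}
We argue by induction on the dimension of $\Sel_S[\varpi]$. If it is zero, take $g'=g$. Otherwise put $t=\ord a(g)$, and let $x\in\Sel_S$ generate a cyclic submodule of maximal length $d$. Thus $\varpi^d$ kills $\Sel_S$.

\emph{The first prime.} By Lemma \ref{cheb} choose $\pl\notin S$ with $u_\pl$ injective on $Rx$. The module $u_\pl(\Sel_S)$ is cyclic and killed by $\varpi^d$, so its length is $d$. Lemma \ref{duality} and the first law give a class $\kappa=\kappa(\pi)\in\Sel_{S\pl}$ with
\[s_\pl(\Sel_{S\pl})=\varpi^dR,\qquad s_\pl(R\kappa)=\varpi^tR.\]
Hence $d\leq t$, and the submodules $\varpi^{t-d}\Sel_{S\pl}$ and $R\kappa$ have the same image under $s_\pl$. The kernel of $s_\pl$ on $\Sel_{S\pl}$ lies in $\Sel_S$, so it is killed by $\varpi^d$. Therefore
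\begin{equation}\label{key}
\varpi^t\,\Sel_{S\pl}=\varpi^dR\kappa.
\end{equation}

\emph{The second prime.} Choose $\pl'\notin S\pl$ with $u_{\pl'}$ injective on $R\kappa$. The second law gives an eigenform $h$ of level $S\pl\pl'$, primitive if $g$ is, with $a(h)=\pm u_{\pl'}(\kappa)$. Put $t'=\ord a(h)$. Then $n-t'=\len R\kappa\geq n-t$, so $t'\leq t$. Write $u_{\pl'}(\Sel_{S\pl})=\varpi^{d'}R$. Applying $u_{\pl'}$ to \eqref{key} we get
\[\varpi^{t+d'}R=\varpi^{d+t'}R.\]
Since $d+t'\leq2t<n$, this means $t+d'=d+t'$. Lemma \ref{duality}(1), applied at $\pl$ and at $\pl'$, now yields
\[\len\Sel_S-\len\Sel_{S\pl\pl'}=(2d-n)+(n-2d')=2t-2t'.\]

The maps $u_\pl$ and $u_{\pl'}$ are injective on the non-zero modules $Rx$ and $R\kappa$, so Lemma \ref{duality}(2) gives $\Sel_{S\pl\pl'}[\varpi]\subsetneq\Sel_{S\pl}[\varpi]\subsetneq\Sel_S[\varpi]$. As $2t'<n$, the induction hypothesis applies to $h$, and the theorem follows.
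\end{proof}

\begin{corol}\label{bound}
For $g$ as in Theorem \ref{euler} we have $\len\Sel_S\leq2\ord a(g)$. Equality holds if $g$ is primitive and $(*)$ is satisfied.
\end{corol}

\begin{proof}
The inequality is immediate. If $g$ is primitive, the reduction of $g'$ is an admissible form modulo $\p$, and $\Sel_{S'}(T_1)=0$ by \eqref{control}. So $(*)$ gives $\ord a(g')=0$.
\end{proof}

\subsection{Proof of Theorem \ref{main} in the definite case} By \ref{special}, $t=\ord a(g_f)$ is finite and $2t=\ord L^{alg}(f_K,1)$. For $n>2t$ apply Corollary \ref{bound} to $g_f$ modulo $\varpi^n$. By \eqref{control} we obtain $\len\Sel(K,A)[\varpi^n]\leq2t$, with equality under $(*)$. The result follows, since $\Sel(K,A)$ is the union of these submodules. \qed

\section{The indefinite case}

\subsection{Proof of Theorem \ref{main} in the indefinite case} By \ref{special} we have $c\neq0$. Write $c=\varpi^tc_0$ with $t=\ord(c)$ and $c_0\in\Sel(K,T)$. The quotient $H^1(K,T)/\Sel(K,T)$ is torsion free, so $c_0$ is not divisible by $\varpi$ in $H^1(K,T)$. Its image in $H^1(K,T_1)=H^1(K,T_n)[\varpi]$ is thus non-zero, which means that $c_0$ generates a free $R$-submodule of $\Sel_\emptyset$.

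Let $n>2t$. By Lemma \ref{cheb} choose $\pl$ such that $u_\pl(c_0)$ is a unit. Lemma \ref{duality}(1), with $d=n$, gives
\[\len\Sel(K,A)[\varpi^n]=n+\len\Sel_{\{\pl\}}.\]
The second law, applied to $\pi_f$ modulo $\varpi^n$, gives a primitive eigenform $h$ of level $\{\pl\}$ with $\ord a(h)=\ord u_\pl(c)=t$. By Corollary \ref{bound},
\[n\leq\len\Sel(K,A)[\varpi^n]\leq n+2t,\]
with equality on the right under $(*)$. For large $n$ the middle term is $mn+\len(\Sel(K,A)/\mathrm{div})$, where $m$ is the corank of $\Sel(K,A)$. Hence $m=1$ and $\len(\Sel(K,A)/\mathrm{div})\leq2t$, with equality under $(*)$. \qed

\subsection{A remark on the existence of admissible primes} We end by justifying Remark \ref{convention}. The following lemma was not used above.

\begin{lem}\label{exist}
Unless $\n=\disc(K/F)=(1)$, there are $1$-admissible primes $\pl$ with $N(\pl)\not\equiv\pm1\pmod p$.
\end{lem}

\begin{proof}
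By Dickson's classification, after conjugation we have $SL_2(\FF_q)\subset\bar\rho(\Gamma_F)\subset\bar\FF_p^\times GL_2(\FF_q)$ for some power $q$ of $p$. Write $\bar\rho(\gamma)=\lambda b$ with $b\in GL_2(\FF_q)$. Since $\det\bar\rho$ has values in $\FF_p$, we have $\lambda^2\in\FF_q$. So $\psi(\gamma)=\lambda^{q-1}=\pm1$ is a character with kernel $\bar\rho^{-1}(GL_2(\FF_q))$, and $\bar\rho\otimes\psi$ is a Galois conjugate of $\bar\rho$.

Both $\bar\rho$ and $\bar\rho\otimes\psi$ are thus finite flat above $p$. Their inertial characters are products of fundamental characters with exponents $0$ or $1$ \cite[Corollaire 3.4.4]{ray}. A ramified quadratic twist would add $(p-1)/2$ to every exponent, giving exponents between $2$ and $p-2$. Hence $\psi$ is unramified above $p$.

Suppose that $\psi$ is not the character of $K/F$. As $F(\mu_p)/F$ is totally ramified of degree $p-1$ above $p$, there is $\tau\notin\Gamma_K$ with $\psi(\tau)=1$ and $\det\bar\rho(\tau)=2$. After multiplying $\tau$ by an element of $\Gamma_{F^{ab}}$ we may assume $\bar\rho(\tau)=\mathrm{diag}(1,2)$. Chebotarev's theorem then gives the required primes.

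Suppose instead that $\psi$ is the character of $K/F$. Then $K/F$ is unramified outside $\n p$, so $\disc(K/F)=(1)$. A Frobenius element at a prime $\q\mid\n$ has trace $\pm(1+N(\q))\in\FF_p^\times$, so it lies in the kernel of $\psi$. This is impossible as $\q$ is inert in $K$, hence $\n=(1)$.
\end{proof}

\end{document}
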